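\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{A point and the diagonal of the Lagrangian Grassmannian via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaji proved that a point in the Lagrangian Grassmannian of $\C^{2k}$ is cut out by a generic
section of a complex vector bundle, whereas the diagonal is not if $k\equiv 2 \pmod 4$.
We give short elementary proofs of both statements.
For the point, we write down a holomorphic section.
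For the diagonal, the obstruction is that a closed oriented surface has even Euler characteristic.
Neither Steenrod operations nor the cohomology ring of the Grassmannian is used.
\end{abstract}

\maketitle

\section{Introduction}
Let $\xi$ be a complex vector bundle over a closed manifold $N$.
Call a smooth section of $\xi$ \emph{generic} if it meets the zero section transversally.
The zeros of such a section form a submanifold of $N$, and $\xi$ is said to
\emph{represent} this submanifold.
We are concerned with the representability of a point $pt$ in a manifold $X$ and of the
diagonal $\Delta(X)$ in $X\times X$.

Projective space already displays the parity phenomenon on which this note rests.
\begin{ex}
Let $\gamma$ be the tautological line bundle over $\C P^n$ and put $Q=\C^{n+1}/\gamma$.
The natural map $\ell\to\C^{n+1}/\ell'$ vanishes exactly when the lines $\ell$ and $\ell'$ agree,
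and in this way the exterior tensor product of $\gamma^*$ and $Q$ represents the diagonal.
Fixing $\ell'$ or $\ell$, we obtain two bundles representing a point, namely
$(\gamma^*)^{\oplus n}$ and $Q$.
Their degrees $n$ and $1$ add up to the degree $n+1$ of the tangent bundle,
and for odd $n$ neither of them has the parity of $n+1$.
We shall see that, modulo $2$, both features are instances of general facts.
They cannot hold together when the tangent bundle has odd degree.
\end{ex}

Fulton \cite[Proposition 7.5]{F} represented the diagonal of the flag manifolds of type $A$.
Pragacz, Srinivas, and Pati began a general study of the question, and found that the diagonal
of a smooth complex quadric of odd dimension at least three is not representable
\cite[Theorem 3]{PSP}.
Kaji and Pragacz \cite{KP} proved that in a full flag manifold of a simple group not of type $A$
or $C$, even a point is not representable.
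The following theorem of Kaji \cite[Theorem 4.2]{K} separates the two properties among flag manifolds.

\begin{thm}[Kaji]\label{main}
Write $Lag_\omega(\C^{2k})$ for the manifold of Lagrangian subspaces of $\C^{2k}$
with respect to a complex symplectic form $\omega$.
\begin{enumerate}
\item For every $k\ge 1$, each point of $Lag_\omega(\C^{2k})$ is representable.
\item If $k\equiv 2\pmod 4$, no complex vector bundle represents the diagonal of $Lag_\omega(\C^{2k})$.
\end{enumerate}
\end{thm}

The proof in \cite{K}, which is the only one we know of, starts from Borel's presentation of the
cohomology ring and finds generators in the two highest even degrees.
For (1), a top Chern class is then computed by means of the Bruhat decomposition, and the section
is produced by cancelling zeros of opposite signs.
For (2), Wu's formula is used to compute $Sq^2$ on one of these generators and on a Chern class of
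a bundle representing a point.

The aim of this note is to do without these steps.
For (1), we give an explicit section, which is holomorphic.
It is a linear map in the standard chart, so its transversality follows from the uniqueness of its zero.
For (2), we place a section with a single zero in a pencil, and apply the adjunction formula to the
surface swept out by the zeros.
No cohomology class of degree greater than two occurs in the proof.

Several ingredients come from earlier work.
The bundle in (1) is the one described in \cite{K} by its Chern roots.
Our section is modelled on the Kronecker normal form for a pencil of skew forms; such a pencil is
known to have only one common maximal isotropic subspace (see, for example, \cite{Koz}).
The comparison of a bundle on $X\times X$ along the two factors and along the diagonal follows
\cite{PSP,K}, and Proposition \ref{spin} for almost complex $6$-manifolds is in
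\cite[Theorem 3]{PSP}.
The idea of reading a congruence off the genus of a zero locus is classical: it gives
Schwarzenberger's condition for rank two bundles on $\C P^3$ (see \cite[\S 2]{H}).

\medskip
In what follows, cohomology has integer coefficients unless others are indicated, and pullbacks
along the projections of a product are left out of the notation.
We write $w_2(N)$ for the second Stiefel--Whitney class of $TN$, and use three textbook properties
of $w_2$ (see \cite{MS}): it is additive on oriented bundles; it is the mod $2$ reduction of $c_1$
for a complex bundle; and it vanishes for a closed oriented surface, since each component has even
Euler characteristic.

\section{An obstruction to representability}
Let $Z$ be the zero locus of a generic section of a complex bundle $\xi$ over a closed oriented
manifold $N$.
The derivative of the section gives an exact sequence of real bundles
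$0\to TZ\to TN|_Z\to \xi|_Z\to 0$.
Hence $Z$ is oriented, and we have the adjunction formula
\begin{equation}\label{adj}
w_2(Z)=\bigl(w_2(N)+w_2(\xi)\bigr)|_Z .
\end{equation}
We apply it twice, first to a surface and then to the diagonal.

\begin{lem}\label{pencil}
Suppose that $\xi$ represents a point in a closed oriented $2n$-manifold $X$.
If $w_2(\xi)=w_2(X)$, then $n$ is even.
\end{lem}
\begin{proof}
The bundle $\xi$ has rank $n$. Let $s$ be a generic section whose only zero is $pt$.
For any other section $s'$, the pencil $z_0s+z_1s'$ is a section of
$\eta=\xi\otimes\gamma^*$ over $X\times\C P^1$, where the homogeneous coordinates $z_0,z_1$ are
regarded as sections of $\gamma^*$.

We can choose $s'$ so that the pencil is generic.
Indeed, take sections $\sigma_1,\dots,\sigma_r$ spanning every fibre of $\xi$, and let
$s'=\sum a_i\sigma_i$ with $a\in\C^r$.
At a zero of the pencil, the derivative with respect to $a$ is onto if $z_1\neq0$, and the
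derivative along $X$ is onto if $z_1=0$.
The whole family is thus transversal to the zero section, and hence so is its member for almost
every $a$, by Sard's theorem (see \cite[Chapter 2, \S 3]{GP}).

The zero locus
\[
\Sigma=\{(x,[z_0:z_1])\in X\times \C P^1 \mid z_0s(x)+z_1s'(x)=0\}
\]
is then a closed oriented surface, possibly disconnected.
The fibre of the projection $p:\Sigma\to\C P^1$ over $[1:0]$ is the single point $(pt,[1:0])$,
and at this point $\ker dp=\ker ds=0$.
So $p$ has degree $\pm1$, and $p^*t\neq0$ for the generator $t$ of $H^2(\C P^1;\Z/2\Z)$.
On the other hand, $w_2(\eta)=w_2(\xi)+nt$ and $w_2(\C P^1)=0$, so \eqref{adj} reads
\[
0=w_2(\Sigma)=\bigl(w_2(X)+w_2(\xi)+nt\bigr)|_\Sigma=n\,p^*t .
\]
Therefore $n$ is even.
\end{proof}

\begin{prop}\label{spin}
Let $X$ be a closed connected oriented $2n$-manifold with $n$ odd, $H^1(X)=0$, and $H^2(X)\simeq\Z$.
If the diagonal of $X$ is representable, then $w_2(X)=0$.
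\end{prop}
\begin{proof}
Let $\xi$ represent $\Delta(X)$, and let $\xi_1$ and $\xi_2$ be its restrictions to
$X\times\{pt\}$ and $\{pt\}\times X$.
Each of these slices meets $\Delta(X)$ transversally in one point, so both $\xi_1$ and $\xi_2$
represent $pt$.
Since $H^1(X)=0$, the K\"unneth formula gives $c_1(\xi)=c_1(\xi_1)\times1+1\times c_1(\xi_2)$.
The class $w_2(X\times X)$ restricts to $2w_2(X)=0$ on the diagonal, so \eqref{adj} reads
\[
w_2(X)=w_2(\xi_1)+w_2(\xi_2).
\]
Both summands lie in the image of $H^2(X)\to H^2(X;\Z/2\Z)$, a group of order two.
If their sum $w_2(X)$ were non-zero, it would be equal to one of them, which Lemma \ref{pencil}
forbids for odd $n$.
\end{proof}

\section{Lagrangian Grassmannians}
Let $e_1,\dots,e_k,f_1,\dots,f_k$ be a symplectic basis of $\C^{2k}$, with dual basis
$x_1,\dots,x_k,y_1,\dots,y_k$, so that $\omega=\sum_{i=1}^k x_i\wedge y_i$.
Put $X=Lag_\omega(\C^{2k})\simeq Sp(k)/U(k)$, and let $S\to X$ be the tautological bundle of rank $k$.
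The standard chart centred at $L_0=\langle e_1,\dots,e_k\rangle$ assigns to a symmetric matrix
$A=(a_{ij})$ the Lagrangian subspace with basis
\begin{equation}\label{chart}
v_j=e_j+\sum_{i=1}^k a_{ij}f_i \qquad (1\le j\le k).
\end{equation}
In invariant terms, $T_LX$ is the space of symmetric maps $L\to\C^{2k}/L\simeq L^*$.
Thus $TX\simeq\Sym^2S^*$, and $X$ has complex dimension $n=k(k+1)/2$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) By homogeneity, it is enough to represent $L_0$.
Put $\omega'=\sum_{i=1}^{k-1}x_i\wedge y_{i+1}$, and define a section of the rank $n$ bundle
$S^*\oplus\Lambda^2S^*$ by
\begin{equation}\label{section}
s(L)=(y_1|_L,\ \omega'|_L).
\end{equation}
Clearly $s(L_0)=0$. Conversely, suppose that $s(L)=0$.
If $i<k$ and $y_i=\omega(e_i,\cdot)$ vanishes on $L$, then $e_i\in L^\perp=L$, and so
$y_{i+1}=\omega'(e_i,\cdot)$ vanishes on $L$ as well.
Starting from $y_1$, we find that every $y_i$ vanishes on $L$; that is, $L=L_0$.

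In the chart and the frame \eqref{chart}, the components of $s$ are
\[
y_1(v_j)=a_{1j},\qquad \omega'(v_i,v_j)=a_{i+1,j}-a_{j+1,i}\quad(i<j),
\]
where $a_{k+1,i}=0$.
So $s$ is a linear map $\C^n\to\C^n$ there.
We have just seen that its kernel is zero. Hence it is invertible, and $s$ is generic.

\smallskip
(2) The map $X\to BU(k)$ classifying $S$ has the $2$-connected homotopy fibre $Sp(k)$.
Hence $H^1(X)=0$, and $H^2(X)\simeq\Z$ is generated by $h=c_1(S^*)$.
We have
\[
c_1(TX)=c_1(\Sym^2S^*)=(k+1)h .
\]
When $k\equiv2\pmod 4$, both $n$ and $k+1$ are odd.
In particular $w_2(X)\neq0$, and the diagonal is not representable by Proposition \ref{spin}.
\end{proof}

The argument carries over to isotropic subspaces which are not maximal.

\begin{cor}
For $1\le k\le l$, let $Y$ be the manifold of $k$-dimensional isotropic subspaces of the symplectic
space $\C^{2l}$.
Each point of $Y$ is representable. If $k\equiv2\pmod4$, the diagonal of $Y$ is not.
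\end{cor}
\begin{proof}
Extend the symplectic basis of $\C^{2k}$ to one of $\C^{2l}$, and write $S$ again for the
tautological bundle. There is the standard exact sequence
\[
0\to \Hom(S,S^\perp/S)\to TY\to \Sym^2S^*\to0 .
\]
The forms $x_j,y_j$ with $j>k$ define a section of $(S^*)^{\oplus2(l-k)}$ with zero locus $X\subset Y$.
It is generic, because at $L\in X$ these forms are coordinates on $L^\perp/L$, so that its
derivative restricts to an isomorphism on $\Hom(L,L^\perp/L)$.
Its direct sum with the section given on $Y$ by formula \eqref{section} is therefore generic and
vanishes only at $L_0$. Since $Y$ is homogeneous, the first assertion follows.

The map $Y\to BU(k)$ classifying $S$ has the $2$-connected homotopy fibre $Sp(l)/Sp(l-k)$, so
$H^1(Y)=0$ and $H^2(Y)\simeq\Z$ is generated by $h=c_1(S^*)$.
The bundle $S^\perp/S$ is symplectic, so its first Chern class vanishes. The exact sequence now gives
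\[
\dim_\C Y=2k(l-k)+n,\qquad c_1(TY)=\bigl(2(l-k)+k+1\bigr)h .
\]
The parities are the same as for $X$, and Proposition \ref{spin} applies.
\end{proof}

\begin{rem}
A smooth complex quadric of dimension $m\ge3$ has $H^1=0$ and $H^2\simeq\Z$, and its first Chern
class is $m$ times a generator.
So Proposition \ref{spin} also recovers the result of \cite{PSP} on odd quadrics recalled in the
Introduction.

For $k\not\equiv2\pmod4$, either $n$ is even or $w_2(Lag_\omega(\C^{2k}))=0$.
Proposition \ref{spin} gives no information on the diagonal in these cases, which also lie outside
Theorem \ref{main} (2).
\end{rem}

\begin{thebibliography}{9}

\bibitem{F} W. Fulton,
\emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas},
Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem{GP} V. Guillemin and A. Pollack,
\emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{H} R. Hartshorne,
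\emph{Stable vector bundles of rank $2$ on $\mathbb{P}^3$},
Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{K} S. Kaji,
\emph{Representing a point and the diagonal as zero loci in flag manifolds},
Algebr. Geom. Topol. \textbf{19} (2019), 2061--2075.
Numbering as in arXiv:1807.09375.

\bibitem{KP} S. Kaji and P. Pragacz,
\emph{Diagonals of flag bundles}, arXiv:1503.03217.

\bibitem{Koz} I. K. Kozlov,
\emph{Geometry of bi-Lagrangian Grassmannian}, arXiv:2409.09855.

\bibitem{MS} J. W. Milnor and J. D. Stasheff,
\emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{PSP} P. Pragacz, V. Srinivas, and V. Pati,
\emph{Diagonal subschemes and vector bundles},
Pure Appl. Math. Q. \textbf{4} (2008), 1233--1278.
Numbering as in arXiv:math/0609381.

\end{thebibliography}

\end{document}
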